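# A short proof of the Raghavan–Upadhyay theorem on Hilbert functions of Schubert varieties in orthogonal Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghavan and Upadhyay proved that the Hilbert function at a torus fixed point of a Schubert variety in an orthogonal Grassmannian counts "𝔒-dominated" monomials. We prove this by an elementary induction that moves the fixed point by one simple reflection. The proof needs only the Bruhat decomposition and basic properties of Pfaffians. It also shows that the dominated monomials form a basis of the coordinate ring of the tangent cone, and that Pfaffians generate its ideal.

## 1. Introduction

### 1.1. The theorem

Let $\Bbbk$ be an algebraically closed field of characteristic not $2$. Fix $d\ge1$, and write $[k]=\{1,\dots,k\}$ and $k^*=2d+1-k$. Let $V$ have basis $e_1,\dots,e_{2d}$ and symmetric form $\langle e_i,e_k\rangle=\delta_{i,k^*}$. The orthogonal Grassmannian $\mathfrak M$ is the component containing $\operatorname{span}(e_1,\dots,e_d)$ of the variety of isotropic $d$-planes in $V$. Let $B\subset SO(V)$ be the upper triangular Borel subgroup.

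Let $I(d)$ be the set of subsets $v=\{v_1<\dots<v_d\}$ of $[2d]$ that contain exactly one of $k,k^*$ for each $k$ and have evenly many entries greater than $d$. Write $v\le w$ if $v_i\le w_i$ for all $i$. The torus fixed points of $\mathfrak M$ are $\mathfrak e^v=\operatorname{span}(e_{v_1},\dots,e_{v_d})$, and the Schubert varieties are $X(w)=\overline{B\mathfrak e^w}$, for $v,w\in I(d)$.

We recall the definitions of [RU1, §§2, 5.3]. Fix $v\in I(d)$ and put

$$\mathfrak{OR}=\{(r,c): r\notin v,\ c\in v,\ r<c^*\},\qquad \mathfrak{ON}=\{(r,c)\in\mathfrak{OR}: r>c\}.$$

A *$v$-chain* is a possibly empty sequence in $\mathfrak{ON}$ along which $r$ strictly decreases and $c$ strictly increases. An element $(r,c)$ is *connected* to its successor $(r',c')$ if $c'\le r^*<r'$. This splits a chain into *components*.

To a chain $C$ one attaches a set $\mathfrak S_C$. Each element $(r,c)$ of $C$ contributes $(c^*,c)$, unless it is the last element of a component of odd length. In that case it contributes $(c^*,c)$ and $(r,r^*)$ if $r>r^*$, and it contributes $(r,c)$ and $(c^*,r^*)$ otherwise. Let $\omega_v(C)$ be obtained from $v$ by removing the second coordinates of the members of $\mathfrak S_C$ and adding their first coordinates.

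A monomial in $\mathfrak{OR}$ is *$\mathfrak O$-dominated by $w$* if $\omega_v(C)\le w$ for every $v$-chain $C$ in its support.

**Theorem 1** ([RU1, Theorem 2.3.1]). *Let $v\le w$ in $I(d)$, and let $R^w_v$ be the associated graded ring of the local ring of $X(w)$ at $\mathfrak e^v$. For every $m\ge0$, the dimension of the degree $m$ part of $R_v^w$ equals the number of monomials of degree $m$ in $\mathfrak{OR}$ that are $\mathfrak O$-dominated by $w$.*

### 1.2. Previous work

The proof in [RU1] occupies most of that 55-page paper. It starts from Seshadri's standard monomial theory and constructs a bijection between standard monomials and dominated monomials. This relies on the bijections for ordinary and symplectic Grassmannians [KR, GR]. The sequel [RU2] combines Theorem 1 with a further construction to compute initial ideals. An obstacle there is that the Pfaffian generators are not a Gröbner basis for the relevant orders.

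The only other route to Theorem 1 that I know is Upadhyay's orthogonal bounded RSK correspondence [U], which also treats Richardson varieties. It uses standard monomial theory, Kreiman's bounded RSK [Kr], and the constructions of [RU2].

Other descriptions of the same invariants are known. Ikeda and Naruse [IN] computed the multiplicity, and Graham and Kreiman [GK] the Hilbert series, by equivariant localization. Knutson [Kn] degenerated arbitrary Schubert patches to the subword complexes of [KM], using his theory of automatically reduced degenerations or, alternatively, cohomology vanishing. These answers are phrased in terms of excited Young diagrams or subwords. Deducing Theorem 1 from them would still require an analysis of $\mathfrak O$-domination.

### 1.3. What is new

The contribution of this paper is the proof, which rests on three short lemmas.

- Lemma 3 shows, directly from the definition, that $\mathfrak O$-domination obeys a two-term recursion in $v$.
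- Lemmas 4 and 5 give the same recursion for initial ideals. One inclusion comes from a $2\times2$ matrix identity and the other from expanding a Pfaffian. The two inclusions meet, so no reducedness theorem is needed.

We use no standard monomial theory, insertion algorithm, $K$-theory or Frobenius splitting, and no result from the papers above. The induction proves a stronger statement, Theorem 2, which also recovers the main theorem of [RU2] for a lexicographic order. It does not produce the explicit bijection of [RU1].

The shape of the recursion is not new. It is the vertex decomposition of subword complexes [KM] and its geometric counterpart [KMY, Kn]. Related inductions give Gröbner bases in types A and C [WY, EFRW] and for ladder Pfaffian ideals [GMN].

### 1.4. Standard facts used

For the first two facts, see [Sp, Chapter 8].

**(F1)** $\mathfrak M$ is the union of the orbits $B\mathfrak e^u$, and $\mathfrak e^u\in X(w)$ if and only if $u\le w$.

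**(F2)** The simple reflections are the permutations $(k,\,k+1)((k+1)^*,\,k^*)$ for $k<d$, and $(d-1,\,d+1)(d,\,d+2)$. Let $s$ be one of them, $P=B\cup BsB$ its minimal parabolic subgroup, and $U\subset P$ the negative root subgroup. Then $UB$ is dense in $P$, and $P\mathfrak e^u=B\mathfrak e^u\cup B\mathfrak e^{su}$. Since $P/B$ is complete, $PX(w)$ is closed.

**(F3)** Let $x$ be a skew-symmetric $d\times d$ matrix. For $F\subseteq[d]$ of even size, let $\mathrm{Pf}_F$ be the Pfaffian of the principal submatrix indexed by $F$, with $\mathrm{Pf}_\emptyset=1$. Its square is the determinant of that submatrix. It involves $x_{ab}$ only if $a,b\in F$, and then

$$\mathrm{Pf}_F=\pm x_{ab}\,\mathrm{Pf}_{F\setminus\{a,b\}}+(\text{terms free of }x_{ab}).$$

## 2. Coordinates

### 2.1. The order

Put $h_k(u)=|[k]\setminus u|$. Then $u\le w$ if and only if $h_k(u)\le h_k(w)$ for all $k$. For $u\in I(d)$ and $k\le d$ we have $h_{2d-k}(u)=h_k(u)+d-k$. Also, $h_d(u)$ is $h_{d-1}(u)$ rounded up to an even number. Hence, on $I(d)$,

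$$u\le w\iff h_k(u)\le h_k(w)\ \text{ for all }k<d. \tag{1}$$

For $F\subseteq[d]$ of even size, let $v^F\in I(d)$ be obtained from $v$ by replacing $v_i$ with $v_i^*$ for each $i\in F$. Every element of $I(d)$ has this form.

### 2.2. Chains

A *cell* is a pair $(i,j)$ with $1\le i<j\le d$. The map $(i,j)\mapsto(v_j^*,v_i)$ identifies the set of cells with $\mathfrak{OR}$. The subset $\mathfrak{ON}$ becomes

$$\Lambda(v)=\{(i,j): v_i<v_j^*\}=\{(i,j): v_i+v_j\le 2d\}.$$

A cell that is coordinatewise at most a member of $\Lambda(v)$ also lies in $\Lambda(v)$.

A $v$-chain is now a sequence in $\Lambda(v)$ that increases strictly in both coordinates. A cell $(i,j)$ is connected to its successor $(i',j')$ exactly when

$$i'\le j\quad\text{and}\quad (j,j')\in\Lambda(v). \tag{2}$$

The two alternatives in the definition of $\mathfrak S_C$ have the same effect on $v$: both remove $c,r^*$ and add $c^*,r$. Therefore $\omega_v(C)=v^{F_v(C)}$, where $F_v(C)$ is defined as follows.

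> Every cell of $C$ contributes its first coordinate to $F_v(C)$. The last cell of each odd component also contributes its second coordinate.

These contributions are distinct. Indeed, if $(i,j)$ is followed somewhere in $C$ by a cell $(j,j'')$, then its successor $(i',j')$ has $i'\le j$ and $j'\le j''$. So (2) holds, and $(i,j)$ does not end a component.

We record the effect of deleting the last cell $(i',j')$ of $C$, leaving a chain $D$.

**(Odd)** If the last component of $C$ is odd, then $F_v(C)=F_v(D)\sqcup\{i',j'\}$.

**(Even)** If it is even, then $D$ ends in a cell $(i,j)$ satisfying (2), and $F_v(C)$ is obtained from $F_v(D)$ by replacing $j$ with $i'$.

Let $A=\Bbbk[x_{ij}:1\le i<j\le d]$. For arbitrary $v,w\in I(d)$, let $N(v,w)$ be the set of monomials of $A$ whose support contains a $v$-chain $C$ with $\omega_v(C)\not\le w$. These are the non-dominated monomials. If $v\not\le w$, the empty chain puts every monomial in $N(v,w)$.

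### 2.3. Ideals

For a skew-symmetric matrix $x$, let $L_v(x)$ be the span of the vectors

$$e_{v_i}+\sum_j x_{ij}e_{v_j^*},\qquad i\in[d].$$

The map $L_v$ identifies $\operatorname{Spec}A$ with the open subset of $\mathfrak M$ where the Plücker coordinate $\pi_v$ is nonzero. It sends $0$ to $\mathfrak e^v$. Put

$$Y(v,w)=\{x: L_v(x)\in X(w)\},$$

and let $\mathcal I(v,w)\subseteq A$ be the ideal of all polynomials vanishing on $Y(v,w)$.

The element of $B$ that multiplies each $e_{v_i}$ by $t^{-1}$ and each $e_{v_i^*}$ by $t$ sends $L_v(x)$ to $L_v(t^2x)$. So $\mathcal I(v,w)$ is homogeneous, and for $v\le w$ we get

$$R_v^w\cong A/\mathcal I(v,w). \tag{3}$$

If $u\not\le w$, then $\pi_u$ vanishes on $X(w)$, because $B$ is upper triangular. On our chart, $\pi_{v^F}/\pi_v=\pm\mathrm{Pf}_F^2$ by (F3). Hence

$$\mathcal J(v,w):=\big(\mathrm{Pf}_F: v^F\not\le w\big)\subseteq\mathcal I(v,w). \tag{4}$$

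A *$v$-order* is a lexicographic monomial order on $A$ of the following kind. The largest variables are the $x_{ij}$ with $(i,j)\in\Lambda(v)$, listed by decreasing $j$ and then by decreasing $i$. The other variables follow in any order. For an ideal $K$, let $\operatorname{in}K$ be the set of leading monomials of its nonzero elements.

**Theorem 2.** *For all $v,w\in I(d)$ and every $v$-order,*

$$\operatorname{in}\mathcal I(v,w)=N(v,w)=\operatorname{in}\mathcal J(v,w).$$

*Consequently $\mathcal I(v,w)=\mathcal J(v,w)$, and the monomials $\mathfrak O$-dominated by $w$ form a basis of $A/\mathcal I(v,w)$.*

By (3), Theorem 2 implies Theorem 1. We prove it by induction on $|\Lambda(v)|$.

## 3. One simple reflection

In Sections 3–5, assume that $\Lambda=\Lambda(v)$ is nonempty. Choose $\gamma=(a,b)\in\Lambda$ with $b$ as large as possible, and then with $a$ as large as possible. Thus $y=x_{ab}$ is the largest variable in any $v$-order. Put

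$$p=v_a,\qquad q=v_b^*,\qquad s=(p,\,q)(q^*,\,p^*),\qquad v'=sv.$$

We have $p<q$ and $p<q^*$.

We claim that $s$ is a simple reflection. If $p<v_j^*<q$, then $j>b$ and $(a,j)\in\Lambda$. If $p<v_i<q$ with $i\ne b$, then $i>a$ and one of $(i,b)$, $(b,i)$ lies in $\Lambda$. Both conclusions contradict the choice of $\gamma$. So the only integer that can lie strictly between $p$ and $q$ is $v_b=q^*$. It follows that

$$q=p+1\le d\qquad\text{or}\qquad(p,q)=(d-1,d+1),$$

which proves the claim. In both cases $p<d$, and

$$h_k(su)=h_k(u)\quad\text{for }k<d,\ k\ne p. \tag{5}$$

Apart from pairs of the form $\{k,k^*\}$, the only pairs whose order $s$ reverses are $\{v_a,v_b^*\}$ and $\{v_b,v_a^*\}$. Therefore

$$v'_i=s(v_i),\qquad (v')^F=s(v^F),\qquad \Lambda':=\Lambda(v')=\Lambda\setminus\{\gamma\}.$$

The action of $s$ on $I(d)$ is given by

$$s(v^F)=\begin{cases}v^{F\cup\{a,b\}}>v^F&\text{if }a,b\notin F,\\ v^{F\setminus\{a,b\}}<v^F&\text{if }a,b\in F,\\ v^F&\text{otherwise.}\end{cases} \tag{6}$$

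In particular $u$ and $su$ are always comparable. Let $u^-$ be the smaller and $u^+$ the larger of the two. With $P$ as in (F2), we have

$$PX(w)=X(w^+),\qquad\text{and}\qquad u\le w^+\iff u^-\le w. \tag{7}$$

Indeed, $PX(w)$ is the closure of $P\mathfrak e^w$, which is $X(w)\cup X(sw)=X(w^+)$. The point $\mathfrak e^u$ lies in this set if and only if $P\mathfrak e^u=B\mathfrak e^u\cup B\mathfrak e^{su}$ meets $X(w)$.

## 4. The recursion for domination

Write $F(C),\omega(C)$ for $F_v(C),\omega_v(C)$, and $F'(C),\omega'(C)$ for $F_{v'}(C),\omega_{v'}(C)$. Thus $\omega'(C)=s(v^{F'(C)})$.

By the choice of $\gamma$, the index $b$ can occur in a chain only as the second coordinate of the last cell. Also, $(i,b)\in\Lambda$ means $i\le a$, and $(i,b)\in\Lambda'$ means $i<a$.

**Lemma 3.** *Let $C$ be a chain in $\Lambda'$. Let $C_0$ be its initial segment consisting of the cells $(i,j)$ with $i<a$ and $j<b$. Let $C_0\gamma$ be the chain in $\Lambda$ obtained by appending $\gamma$ to $C_0$. Then:*

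1. *$\omega(C)=\omega'(C)^-$.*
2. *$\omega(C_0\gamma)=\omega'(C_0)$.*
3. *If $\omega(C)\le w$ and $\omega'(C_0)\le w$, then $\omega'(C)\le w$.*

*Proof.* **Part 1.** We first show that $F(C)$ does not contain both $a$ and $b$. If $b\in F(C)$, then $C$ ends in a cell $(i,b)$ with $i<a$, so all first coordinates in $C$ are less than $a$. By (2), a cell with second coordinate $a$ is then connected to its successor. Hence $a\notin F(C)$.

By (6), it follows that $\omega(C)\le s\omega(C)$. It remains to show that $\omega'(C)$ is $\omega(C)$ or $s\omega(C)$.

If $F'(C)=F(C)$, then $\omega'(C)=s\omega(C)$. Otherwise some connection is lost in passing from $\Lambda$ to $\Lambda'$. By (2), the last two cells of $C$ then have second coordinates $a$ and $b$, and the only change is that the last cell is split off from its component. If that component were odd, the contributions would not change. So it is even, and $F'(C)=F(C)\sqcup\{a,b\}$. Now (6) gives $\omega'(C)=\omega(C)$.

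**Part 2.** Since $b$ does not occur in $C_0$, we have $F'(C_0)=F(C_0)$, and so $\omega'(C_0)=s\omega(C_0)$.

If the last component of $C_0\gamma$ is odd, then $F(C_0\gamma)=F(C_0)\sqcup\{a,b\}$. If it is even, then $C_0$ ends in a cell $(i,j)$ with $a\le j$ and $(j,b)\in\Lambda$. This forces $j=a$, so $F(C_0\gamma)=F(C_0)$, and this set contains $a$ but not $b$. In both cases (6) gives $\omega(C_0\gamma)=s\omega(C_0)$.

**Part 3.** We may assume $\omega'(C)\ne\omega(C)$. By Part 1 and (6), we then have $\omega'(C)=s\omega(C)$ and $a,b\notin F'(C)$. By (1) and (5), it suffices to prove that $h_p(\omega'(C))\le h_p(\omega'(C_0))$.

We have $v'_i<p$ for $i<a$, and $p<v'_i<p^*$ for $a\le i<b$. So every $G\subseteq[b-1]$ of even size satisfies

$$h_p\big((v')^G\big)=h_p(v')+|G\cap[a-1]|.$$

Both $F'(C)$ and $F'(C_0)$ lie in $[b-1]$. We must therefore show that

$$|F'(C)\cap[a-1]|\le|F'(C_0)\cap[a-1]|. \tag{8}$$

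Suppose first that every cell of $C\setminus C_0$ has first coordinate at least $a$. These cells contribute nothing to the left side. Whatever a cell of $C_0$ contributes to $F'(C)$, it also contributes to $F'(C_0)$. So (8) holds.

Otherwise $C$ consists of $C_0$ followed by a single cell $(i',b)$ with $i'<a$. Since $b\notin F'(C)$, rule (Even) applies for $v'$. Thus $F'(C)$ is obtained from $F'(C_0)$ by replacing some $j$ with $i'$, where $(j,b)\in\Lambda'$. Then $j<a$, so (8) holds with equality. ∎

Let $A_0\subset A$ be the polynomial ring in the variables other than $y$.

**Corollary.** *For every monomial $M\in A_0$ and every $m\ge1$,*

$$\begin{aligned} M\in N(v,w)&\iff M\in N(v',w^+),\\ y^mM\in N(v,w)&\iff M\in N(v',w).\end{aligned} \tag{9}$$

*Proof.* The $v$-chains and the $v'$-chains in the support of $M$ are the same. Let $C$ range over them. By Part 1 and (7), $\omega(C)\le w$ if and only if $\omega'(C)\le w^+$. This is the first equivalence.

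The $v$-chains in the support of $y^mM$ are the chains $C$ and $C_0\gamma$. By Part 2, $y^mM\notin N(v,w)$ if and only if $\omega(C)\le w$ and $\omega'(C_0)\le w$ for all $C$. By Parts 1 and 3, this holds if and only if $\omega'(C)\le w$ for all $C$. ∎

## 5. The recursion for ideals

**Lemma 4.** *Let $f=\sum_{k=0}^m y^kf_k\in\mathcal I(v,w)$, with all $f_k\in A_0$. Then $f_m\in\mathcal I(v',w)$. If $m=0$, then $f\in\mathcal I(v',w^+)$.*

*Proof.* Embed $GL_2$ in $SO(V)$ by letting it act in the standard way on $(e_p,e_q)$, by the inverse transpose on $(e_{p^*},e_{q^*})$, and trivially on the other basis vectors. Upper triangular matrices land in $B$. The matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ acts as the permutation $s$, and $sL_v(x)=L_{v'}(x)$. Put

$$\ell(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad n(t)=\begin{pmatrix}1&-t\\0&1\end{pmatrix}.$$

The elements $\ell(t)$ form the group $U$ of (F2). They act on the chart by translating $y$:

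$$\ell(t)L_v(x)=L_v(x+tE),$$

where $E$ has entry $1$ at $(a,b)$, entry $-1$ at $(b,a)$, and zeros elsewhere. For $t\ne0$,

$$\ell(t^{-1})\,n(t)=\begin{pmatrix}-t&1\\0&t^{-1}\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}\in Bs. \tag{10}$$

Let $x\in Y(v',w)$, so that $sL_v(x)\in X(w)$. The chart is open. So for $t$ in a Zariski neighbourhood of $0$ we can write $n(t)L_v(x)=L_v(x(t))$, with $x(t)$ regular and $x(0)=x$. For nonzero $t$ in this neighbourhood, (10) gives $x(t)+t^{-1}E\in Y(v,w)$. Hence

$$0=t^mf\big(x(t)+t^{-1}E\big)=\sum_{k=0}^m t^{m-k}\big(1+t\,x_{ab}(t)\big)^k f_k(x(t)).$$

The right side is regular at $t=0$, with value $f_m(x)$. So $f_m(x)=0$, which proves the first assertion.

If $m=0$, then $f$ is $U$-invariant, so it vanishes on the part of $UX(w)$ lying in the chart. By (F2) and (7), $UX(w)$ is dense in $X(w^+)$. So $f$ vanishes on $Y(v,w^+)$. This set equals $Y(v',w^+)$, because $X(w^+)=PX(w)$ is stable under $s$. ∎

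For $g\in A$, let $\bar g\in A_0$ be obtained by setting $y=0$.

**Lemma 5.** *If $g\in\mathcal J(v',w^+)$, then $\bar g\in\mathcal J(v,w)$. If $g\in\mathcal J(v',w)$, then $y\bar g+g_0\in\mathcal J(v,w)$ for some $g_0\in A_0$.*

*Proof.* The map $g\mapsto\bar g$ is a ring homomorphism $A\to A_0$, so it suffices to treat a generator $g=\mathrm{Pf}_F$. Put $u=v^F$, so that $(v')^F=su$. Write $\mathcal J=\mathcal J(v,w)$. We first show that

$$u^-\not\le w\ \Longrightarrow\ \bar g\in\mathcal J. \tag{11}$$

Under this hypothesis neither $u$ nor $su$ is $\le w$. In particular $g\in\mathcal J$. We have $\bar g=g$ unless $a,b\in F$. In that case $\bar g=g\pm y\,\mathrm{Pf}_{F\setminus\{a,b\}}$, and the last Pfaffian lies in $\mathcal J$ because $v^{F\setminus\{a,b\}}=su$. This proves (11).

If $g$ is a generator of $\mathcal J(v',w^+)$, then $su\not\le w^+$. So $u^-\not\le w$ by (7), and (11) applies.

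If $g$ is a generator of $\mathcal J(v',w)$, then $su\not\le w$. When $su\le u$, apply (11) and take $g_0=0$. Otherwise $a,b\notin F$ and $su=v^{F\cup\{a,b\}}$. Then $\mathcal J$ contains $\mathrm{Pf}_{F\cup\{a,b\}}$, which by (F3) has the form $\pm(y\bar g+g_0)$. ∎

## 6. Proof of the theorems

By (4), the equalities of leading monomials in Theorem 2 follow from the inclusions

$$\operatorname{in}\mathcal I(v,w)\subseteq N(v,w)\subseteq\operatorname{in}\mathcal J(v,w). \tag{12}$$

We prove (12) for all $w$ and all $v$-orders, by induction on $|\Lambda(v)|$.

**Base case.** Suppose $\Lambda(v)=\emptyset$. Then $v_j^*<v_i$ for all $i\ne j$. Splitting $F$ into pairs shows that $v^F\le v$ for every $F$, so $v$ is the largest element of $I(d)$. If $w=v$, then $X(w)=\mathfrak M$ and all three sets in (12) are empty. If $w\ne v$, then $v\not\le w$ and $1=\mathrm{Pf}_\emptyset\in\mathcal J(v,w)$, so all three sets consist of all monomials.

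**Inductive step.** Suppose $\Lambda(v)\ne\emptyset$, and use the notation of Section 3. Fix a $v$-order. Moving $y$ from the first place to the last gives a $v'$-order, and the two orders agree on $A_0$. By induction, (12) holds for $v'$ with this order.

For the first inclusion, let $f=\sum_{k\le m}y^kf_k\in\mathcal I(v,w)$, with $f_k\in A_0$ and $f_m\ne0$. Its leading monomial is $y^mM$, where $M$ is the leading monomial of $f_m$. By Lemma 4 and induction, $M\in N(v',w)$ if $m\ge1$, and $M\in N(v',w^+)$ if $m=0$. By (9), $y^mM\in N(v,w)$.

For the second inclusion, let $y^mM\in N(v,w)$ with $M\in A_0$. By (9) and induction, $M$ is the leading monomial, in the $v'$-order, of some $g$ that lies in $\mathcal J(v',w^+)$ if $m=0$ and in $\mathcal J(v',w)$ if $m\ge1$. Since $M$ is free of $y$, it is also the leading monomial of $\bar g$. By Lemma 5, $\mathcal J(v,w)$ contains $\bar g$ if $m=0$, and contains $y^{m-1}(y\bar g+g_0)$ if $m\ge1$. In the $v$-order, this element has leading monomial $y^mM$. This proves (12).

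The monomials outside $\operatorname{in}K$ form a basis of $A/K$ for any ideal $K$. So the dominated monomials form a basis of both $A/\mathcal J(v,w)$ and its quotient $A/\mathcal I(v,w)$, and the two ideals are equal. This proves Theorem 2. Counting basis elements of degree $m$ and using (3) proves Theorem 1. ∎

The multiplicity formula [RU1, Corollary 2.3.2] follows as usual. Domination depends only on the support of a monomial, and a dominated support $S$ contributes $(t/(1-t))^{|S|}$ to the Hilbert series. So the multiplicity is the number of dominated supports of largest size. Each of these contains all of $\mathfrak{OR}\setminus\mathfrak{ON}$, so they may equally be counted inside $\mathfrak{ON}$.
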